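\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\sca}{\mathrm{sc}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{defn*}{Definition}
\newtheorem*{convention*}{Convention}

\title[Coprime extensions by averaging over a cube]{Coprime extensions of solutions to the Yang--Baxter equation by averaging over a cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dietzel proved that every coprime extension of indecomposable involutive solutions to the Yang--Baxter equation is a twisted extension. We give a short proof that starts from the axioms of a cycle set and uses neither brace theory, nor Hall subgroups, nor the Schur--Zassenhaus theorem. The required coordinates come from a single average over a cube in $\Z^X$, and the twisting map is given by a closed formula. The formula also determines the permutation group of the extension and the equivariant representative of a twisted cohomology class.
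\end{abstract}

\maketitle

\section*{Introduction}

The Yang--Baxter equation originates in the work of Yang \cite{Yang} and Baxter \cite{Baxter} on exactly solvable models. Its set-theoretic form, proposed for study by Drinfeld \cite{Drinfeld}, asks for maps $r\colon X^2\to X^2$ such that
\[
r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23}
\]
on $X^3$. Involutive nondegenerate solutions became part of group theory through the papers of Gateva-Ivanova and Van den Bergh \cite{GIVdB} and of Etingof, Schedler and Soloviev \cite{ESS}. Rump \cite{Rump} showed that they can be encoded by one binary operation, and we work with this encoding throughout.

\begin{defn*}
A \emph{nondegenerate cycle set} is a set $X$ with an operation $\ast$ such that
\begin{align}
&(x\ast y)\ast(x\ast z)=(y\ast x)\ast(y\ast z)\quad\text{for all }x,y,z\in X, \tag{C1}\label{C1}\\
&\text{each map }\sigma_x\colon y\mapsto x\ast y\text{ is a permutation of }X, \tag{C2}\label{C2}\\
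&\text{the map }\Sq\colon x\mapsto x\ast x\text{ is a permutation of }X. \tag{C3}\label{C3}
\end{align}
\end{defn*}

\begin{convention*}
All cycle sets below are finite, nonempty and nondegenerate, and all modules are finite.
\end{convention*}

One way to classify cycle sets is to build them from their quotients. Vendramin \cite{Vendramin} described extensions by dynamical cocycles, and Lebed and Vendramin \cite{LV} described abelian extensions by a second cohomology group. Ced\'o and Okni\'nski \cite{CO} proved that indecomposable cycle sets of squarefree size have finite multipermutation level, so that all of them arise by repeated extension. Motivated by this, Dietzel \cite[Theorem 2.11]{Dietzel} proved that a \emph{coprime} extension $Y\twoheadrightarrow X$ of indecomposable cycle sets is always \emph{twisted}, that is, given by an equivariant map $\Phi$ from $X\times X$ to a graded module. He used this theorem to describe the indecomposable cycle sets of size $pqr$.

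The proof in \cite{Dietzel}, the only one we know of, takes place in the permutation brace of $Y$. It places the kernel $K$ of $\G(Y)\to\G(X)$ in the socle, determines the primes that can divide $|K|$, and splits the brace as a semidirect product of $K$ and a Hall subgroup. The Schur--Zassenhaus theorem then gives a fixed point for a subgroup of this complement on one fiber, and the point is transported to the other fibers. Finally $\Phi$ is extracted from the splitting and shown to be equivariant.

The proof given here needs no splitting and no fixed point theorem. Put $n=|\G(X)|$. The group $\G(Y)$ permutes the transversals of the fibers of $Y\twoheadrightarrow X$. We take an arbitrary transversal and average its images under a family of elements of $\G(Y)$ indexed by the cube $\{0,\dots,n-1\}^X$. A generator of $\G(Y)$ shifts the cube by one step, which amounts to moving one face across the cube. It therefore translates the average by $\frac1n k_x$, where $k_x$ is an explicit element of $K$. This is the theorem, with $\Phi(x,-)=-\frac1nk_x$.

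Several ingredients are known. The graded module, and the count showing that $K$ is transitive on the fibers, are taken from \cite{Dietzel}. Lemma~\ref{lem:words}, for which we include a direct proof, is a form of the $I$-structure of \cite{GIVdB,ESS} and of the addition in the permutation brace \cite{RumpBraces,CJO}. The elements $k_x$ are Dehornoy's twisted powers \cite{Dehornoy}, whose equivariance is noted by Lebed, Ram\'irez and Vendramin \cite{LRV}, and the cube is the one that indexes Dehornoy's Garside germs. Averaging in coprime order goes back to Maschke, and comparing a cube with its shift is the usual F\o lner argument. For racks, Etingof and Gra\~na \cite{EG} use averaging to pass to invariant cocycles. Our contribution is the averaging identity of Lemma~\ref{lem:cube} and its use in place of the structure theory.

Sections~\ref{sec:prelim} and~\ref{sec:main} contain the complete proof and rely on no outside result. Sections~\ref{sec:groups} and~\ref{sec:cohomology} draw consequences for permutation groups and for cohomology. We do not revisit the classification in size $pqr$.

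\section{Preliminaries}\label{sec:prelim}

For a cycle set $X$, put $\lambda_x=\sigma_x^{-1}$. These maps generate the \emph{permutation group} $\G(X)\leq\Sym(X)$, and $X$ is \emph{indecomposable} if $\G(X)$ is transitive. Axiom \eqref{C1} says that $\lambda_x\lambda_{x\ast y}=\lambda_y\lambda_{y\ast x}$.

We recall two elementary facts about abelian permutation groups. Let $T\leq\Sym(\Omega)$ be abelian and transitive. If a permutation $c$ commutes with $T$ and agrees with $t\in T$ at a point $\omega$, then it agrees with $t$ on $T\omega=\Omega$. Hence \emph{$T$ is regular and contains every permutation that commutes with it}.

Next, let a finite abelian group $A$ act regularly on a set $\Omega$, with the action written $\omega+a$, and let $N$ be prime to $|A|$. The \emph{average} of a family of $N$ points $\omega+a_1,\dots,\omega+a_N$ is
\[
\omega+\tfrac1N(a_1+\dots+a_N).
\]
It does not depend on the choice of the origin $\omega$. Consequently, averaging commutes with every permutation of $\Omega$ that normalizes $A$. Moving $j$ of the $N$ points by $a$ moves the average by $\frac jNa$.

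\section{Coprime extensions are twisted}\label{sec:main}

The following two definitions are those of \cite{Dietzel}, except that we do not require the base of an extension to be indecomposable.

\begin{defn}
An \emph{extension} is a surjective homomorphism of cycle sets $f\colon Y\twoheadrightarrow X$ such that $\sigma_u$ depends only on $f(u)$. An extension of indecomposable cycle sets is \emph{coprime} if $|\G(X)|$ is prime to $|Y|/|X|$. Extensions $f\colon Y\twoheadrightarrow X$ and $f'\colon Y'\twoheadrightarrow X$ are \emph{equivalent} if $f'=f\iota$ for some isomorphism $\iota\colon Y'\to Y$.
\end{defn}

\begin{defn}
An \emph{$X$-graded $\G(X)$-module} is a $\G(X)$-module $A=\bigoplus_{x\in X}A_x$ with $h\cdot A_x=A_{hx}$ for all $h\in\G(X)$ and $x\in X$. Let $\Phi\colon X\times X\to A$ satisfy
\begin{equation}\label{eq:equivariant}
\Phi(x,y)\in A_y,\qquad \Phi(hx,hy)=h\cdot\Phi(x,y)\qquad(x,y\in X,\ h\in\G(X)).
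\end{equation}
The \emph{twisted extension} $X\otimes_\Phi A$ is the set $A^{\sca}=\{(x,a):x\in X,\ a\in A_x\}$ with the operation
\begin{equation}\label{eq:operation}
(x,a)\ast(y,b)=\bigl(x\ast y,\ \lambda_x^{-1}\cdot(b+\Phi(x,y))\bigr)
\end{equation}
and the projection $\pr\colon(x,a)\mapsto x$.
\end{defn}

We write $\Phi_x=\sum_y\Phi(x,y)$. Thus a map $\Phi$ satisfying \eqref{eq:equivariant} is the same as a family of elements $\Phi_x\in A$ with $h\cdot\Phi_x=\Phi_{hx}$.

\begin{thm}[Dietzel]\label{thm:main}
Every coprime extension $f\colon Y\twoheadrightarrow X$ of indecomposable cycle sets is equivalent to a twisted extension $\pr\colon X\otimes_\Phi A\twoheadrightarrow X$.
\end{thm}

We fix notation for an arbitrary extension $f\colon Y\twoheadrightarrow X$. Let $Y_x=f^{-1}(x)$, and let $\ell_x$ be the common value of $\lambda_u$ for $u\in Y_x$. The $\ell_x$ generate $G=\G(Y)$, and \eqref{C1} for $Y$ reads
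\begin{equation}\label{eq:relation}
\ell_x\ell_{x\ast y}=\ell_y\ell_{y\ast x}\qquad(x,y\in X).
\end{equation}
Since $f\ell_x=\lambda_xf$, the group $G$ permutes the fibers and so acts on $X$, with $\ell_x$ acting as $\lambda_x$. If $K$ denotes the kernel of this action, then $G/K=\G(X)$. Put $n=|\G(X)|$. We let $G$ act on $\Z^X$ by permuting the standard basis $(e_x)_{x\in X}$.

\begin{lem}\label{lem:words}
The group $K$ is abelian, and there are elements $k_x\in K$ $(x\in X)$ and $g_v\in G$ $(v\in\Z^X)$ such that, for all $h\in G$,
\[
hk_xh^{-1}=k_{hx},\qquad \ell_xg_v=g_{\lambda_xv+e_x},\qquad g_{v+ne_x}=k_xg_v.
\]
\end{lem}

\begin{proof}
For $x\in X$, define $t_x\colon G\to G$ by $t_x(g)=g\,\ell_{g^{-1}x}$. If $z=g^{-1}x$, then $t_x(g)^{-1}x=z\ast z$. By \eqref{C3}, $t_x(g)$ determines $z$ and hence $g$, so $t_x$ is a permutation. If also $w=g^{-1}y$, then $t_yt_x(g)=g\,\ell_z\ell_{z\ast w}$, so the $t_x$ commute by \eqref{eq:relation}. The abelian group $T$ that they generate is transitive on the finite group $G$, because $g\ell_z=t_{gz}(g)$. In particular, $|T|=|G|$.

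Let $L_h\in\Sym(G)$ be left multiplication by $h$. The definition of $t_x$ gives
\begin{equation}\label{eq:conjugation}
L_ht_xL_h^{-1}=t_{hx}.
\end{equation}
So the $L_k$ with $k\in K$ commute with $T$, and therefore form a subgroup of $T$, of index $|G|/|K|=n$. It follows that $K$ is abelian and that $t_x^n=L_{k_x}$ for some $k_x\in K$. Put $g_v=\bigl(\prod_zt_z^{v_z}\bigr)(1)$. The first identity follows from \eqref{eq:conjugation}, the second from \eqref{eq:conjugation} and $\ell_x=t_x(1)$, and the third from $t_x^n=L_{k_x}$.
\end{proof}

A \emph{transversal} is a subset of $Y$ that meets each fiber in exactly one point. The group $G$ permutes the transversals. Abelian groups $A\leq\Sym(Y)$ will be written additively, with $u+a$ for the image of $u$ under $a$.

\begin{lem}\label{lem:cube}
Let $A\leq\Sym(Y)$ be an abelian group of order prime to $n$ that contains $K$, is normalized by $G$, and acts regularly on the set of transversals. Then there is a transversal $S$ such that
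\[
\ell_xS=S+\tfrac1nk_x\qquad\text{for all }x\in X.
\]
\end{lem}

\begin{proof}
Take any transversal $S_0$, and let $S$ be the average of the transversals $g_vS_0$, where $v$ runs over the cube $Q=\{0,\dots,n-1\}^X$. Since $\ell_xg_v=g_{\lambda_xv+e_x}$ and $\lambda_xQ=Q$, the transversal $\ell_xS$ is the average of the $g_vS_0$ over the shifted cube $Q+e_x$. One obtains $Q+e_x$ from $Q$ by replacing each $v$ on the face $v_x=0$ with $v+ne_x$. This replaces $g_vS_0$ with $g_vS_0+k_x$. The face contains $|Q|/n$ points, so the average moves by $\frac1nk_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $G$ is transitive on $Y$, all fibers have size $m=|Y|/|X|$. The group $G/K$ permutes the $K$-orbits in $Y$ transitively, so these have equal size and their number divides $n$. The number of $K$-orbits in one fiber therefore divides both $m$ and $n$. Hence $K$ is transitive on each fiber.

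Let $A_x$ be the group induced by $K$ on $Y_x$, extended by the identity on the other fibers. It is abelian and transitive on $Y_x$, hence regular there. So $A=\bigoplus_xA_x\leq\Sym(Y)$ has order $m^{|X|}$, contains $K$, and acts regularly on the transversals. Since $K$ is normal in $G$, we have $gA_xg^{-1}=A_{gx}$ for $g\in G$, and since $K\leq A$, conjugation by $K$ is trivial on $A$. Thus conjugation makes $A$ an $X$-graded $\G(X)$-module, and $\ell_x(u+a)=\ell_xu+\lambda_x\cdot a$ for $u\in Y$ and $a\in A$. Define
\[
\Phi_x=-\tfrac1nk_x\in A,
\]
and let $\Phi(x,y)$ be the component of $\Phi_x$ in $A_y$. By the first identity of Lemma~\ref{lem:words}, $\Phi$ satisfies \eqref{eq:equivariant}.

Lemma~\ref{lem:cube} gives a transversal $S=\{u_y:y\in X\}$, with $u_y\in Y_y$, such that $\ell_xS=S-\Phi_x$. In the fiber $Y_y$ this says that $\ell_xu_{x\ast y}=u_y-\Phi(x,y)$. Hence, for $b\in A_y$,
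\[
\ell_x\bigl(u_{x\ast y}+\lambda_x^{-1}\cdot(b+\Phi(x,y))\bigr)=u_y+b.
\]
The bijection $\iota\colon A^{\sca}\to Y$, $(y,b)\mapsto u_y+b$, therefore satisfies $f\iota=\pr$ and
\[
\iota(x,a)\ast\iota(y,b)=\ell_x^{-1}(u_y+b)=\iota\bigl(x\ast y,\ \lambda_x^{-1}\cdot(b+\Phi(x,y))\bigr).
\]
By \eqref{eq:operation}, $\iota$ is the required equivalence.
\end{proof}

\begin{rem}\label{rem:formula}
In the proof of Lemma~\ref{lem:words} we saw that $t_x(g)^{-1}x=\Sq(g^{-1}x)$. Evaluating $k_x=t_x^n(1)$ step by step gives
\[
k_x=\ell_x\,\ell_{\Sq(x)}\cdots\ell_{\Sq^{n-1}(x)}.
\]
So $\Phi$ can be read off from the multiplication table of $Y$ before any coordinates are chosen.
\end{rem}

\section{Permutation groups of twisted extensions}\label{sec:groups}

The elements $k_x$ also give short proofs of the description of the permutation group and of the indecomposability criterion in \cite[Theorems 3.1 and 3.5]{Dietzel}.

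Let $X$ be any cycle set, $H=\G(X)$, and $A$ an $X$-graded $H$-module. We regard $A\rtimes H$ as a group of permutations of $A^{\sca}$, where $(a,h)$ sends $(y,b)$ to $(hy,\,h\cdot b+a_{hy})$. For any map $\Phi$ with $\Phi(x,y)\in A_y$, the operation \eqref{eq:operation} satisfies \eqref{C2} and \eqref{C3}, and $\ell_x=(-\Phi_x,\lambda_x)$. By \eqref{eq:relation}, it defines an extension of $X$ exactly when
\begin{equation}\label{eq:cocycle}
\Phi_x+\lambda_x\cdot\Phi_{x\ast y}=\Phi_y+\lambda_y\cdot\Phi_{y\ast x}\qquad(x,y\in X).
\end{equation}

Suppose now that $\Phi$ satisfies \eqref{eq:equivariant}. Then both sides of \eqref{eq:cocycle} equal $\Phi_x+\Phi_y$. Moreover, $t_x(a,h)=(a-\Phi_x,\,h\lambda_{h^{-1}x})$ for $(a,h)\in G$. As $k_x=t_x^n(1)$ acts trivially on $X$, it is the translation
\begin{equation}\label{eq:recover}
k_x=-n\Phi_x.
\end{equation}

\begin{thm}
Let $Y=X\otimes_\Phi A$ be a twisted extension with $|A|$ prime to $|H|$, and put $B=\langle\Phi_x:x\in X\rangle$. Then $\G(Y)=B\rtimes H$. If $X$ is indecomposable, then $Y$ is indecomposable if and only if $A_y=\langle\Phi(x,y):x\in X\rangle$ for all $y\in X$.
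\end{thm}

\begin{proof}
The group $B$ is $H$-invariant, and each $\ell_x$ lies in $B\rtimes H$. Conversely, $\G(Y)$ contains $(\Phi_x,1)$ by \eqref{eq:recover} and coprimality, and hence contains $(\Phi_x,1)\ell_x=(0,\lambda_x)$. This proves the first claim. If $H$ is transitive on $X$, then the orbit of a point $(x_0,0)$ under $B\rtimes H$ is $\{(y,b_y):y\in X,\ b\in B\}$, which proves the second.
\end{proof}

\section{A remark on twisted cohomology}\label{sec:cohomology}

We keep the notation of Section~\ref{sec:groups}. Following \cite[Section 5]{Dietzel}, a solution of \eqref{eq:cocycle} is called a \emph{twisted $2$-cocycle}. Two cocycles $\Phi$ and $\Psi$ are \emph{cohomologous} if there is $c\in A$ with $\Phi_x-\Psi_x=c-\lambda_x\cdot c$ for all $x$. The following statement appears there as a closing interpretation of the results of that paper. Averaging proves it directly, with no indecomposability assumption.

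\begin{pro}
If $|A|$ is prime to $|\G(X)|$, then every twisted $2$-cocycle $\Psi$ is cohomologous to exactly one cocycle satisfying \eqref{eq:equivariant}.
\end{pro}

\begin{proof}
The extension defined by $\Psi$ has $G\leq A\rtimes H$ and $K\leq A$, so Lemma~\ref{lem:cube} applies. Write the resulting transversal as $\{(y,c_y):y\in X\}$ with $c\in A$, and put $\Phi_x=-\frac1nk_x$. Then $\Phi$ satisfies \eqref{eq:equivariant} by Lemma~\ref{lem:words}. The conclusion of Lemma~\ref{lem:cube} reads $\lambda_x\cdot c-\Psi_x=c-\Phi_x$, so $\Phi$ is cohomologous to $\Psi$.

Suppose that $\Phi'$ satisfies \eqref{eq:equivariant} and that $\Phi'_x-\Psi_x=c'-\lambda_x\cdot c'$ for all $x$. Conjugation by $(-c',1)$ sends $\ell_x$ to $(-\Phi'_x,\lambda_x)$. By Remark~\ref{rem:formula} and \eqref{eq:recover}, it therefore sends $k_x$ to $-n\Phi'_x$. But it fixes $k_x$, because $k_x\in A$. Hence $\Phi'=\Phi$.
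\end{proof}

\begin{thebibliography}{99}

\bibitem{Baxter}
R.~J. Baxter, Partition function of the eight-vertex lattice model, \emph{Ann. Physics} 70 (1972), 193--228.

\bibitem{CJO}
F.~Ced\'o, E.~Jespers and J.~Okni\'nski, Braces and the Yang--Baxter equation, \emph{Comm. Math. Phys.} 327 (2014), 101--116.

\bibitem{CO}
F.~Ced\'o and J.~Okni\'nski, Indecomposable solutions of the Yang--Baxter equation of square-free cardinality, \emph{Adv. Math.} 430 (2023), 109221.

\bibitem{Dehornoy}
P.~Dehornoy, Set-theoretic solutions of the Yang--Baxter equation, RC-calculus, and Garside germs, \emph{Adv. Math.} 282 (2015), 93--127.

\bibitem{Dietzel}
C.~Dietzel, Coprime extensions of indecomposable solutions to the Yang--Baxter equation, arXiv:2411.11670 (2024).

\bibitem{Drinfeld}
V.~G. Drinfeld, On some unsolved problems in quantum group theory, in \emph{Quantum groups (Leningrad, 1990)}, Lecture Notes in Math. 1510, Springer, 1992, 1--8.

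\bibitem{EG}
P.~Etingof and M.~Gra\~na, On rack cohomology, \emph{J. Pure Appl. Algebra} 177 (2003), 49--59.

\bibitem{ESS}
P.~Etingof, T.~Schedler and A.~Soloviev, Set-theoretical solutions to the quantum Yang--Baxter equation, \emph{Duke Math. J.} 100 (1999), 169--209.

\bibitem{GIVdB}
T.~Gateva-Ivanova and M.~Van den Bergh, Semigroups of $I$-type, \emph{J. Algebra} 206 (1998), 97--112.

\bibitem{LRV}
V.~Lebed, S.~Ram\'irez and L.~Vendramin, Involutive Yang--Baxter: cabling, decomposability, Dehornoy class, arXiv:2209.02041 (2022).

\bibitem{LV}
V.~Lebed and L.~Vendramin, Homology of left non-degenerate set-theoretic solutions to the Yang--Baxter equation, \emph{Adv. Math.} 304 (2017), 1219--1261.

\bibitem{Rump}
W.~Rump, A decomposition theorem for square-free unitary solutions of the quantum Yang--Baxter equation, \emph{Adv. Math.} 193 (2005), 40--55.

\bibitem{RumpBraces}
W.~Rump, Braces, radical rings, and the quantum Yang--Baxter equation, \emph{J. Algebra} 307 (2007), 153--170.

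\bibitem{Vendramin}
L.~Vendramin, Extensions of set-theoretic solutions of the Yang--Baxter equation and a conjecture of Gateva-Ivanova, \emph{J. Pure Appl. Algebra} 220 (2016), 2064--2076.

\bibitem{Yang}
C.~N. Yang, Some exact results for the many-body problem in one dimension with repulsive delta-function interaction, \emph{Phys. Rev. Lett.} 19 (1967), 1312--1315.

\end{thebibliography}

\end{document}
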